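# Dualized type theory with higher-order polymorphism and mixed induction–coinduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the bi-intuitionistic type theory DTT of Eades, Stump and McCleeary from simple types to impredicative higher-order polymorphism with arbitrarily interleaved inductive and coinductive families. We prove type preservation, strong normalization, confluence of two dual reduction relations, canonicity for data, and completeness. For quantifier-free types with positive fixed points of any alternation depth, completeness holds for ordinary Kripke models. We also refute the confluence theorem stated for DTT and, for the usual quantifier rules, its authors' conservativity conjecture.

## 1. Previous work and results

Eades, Stump and McCleeary [ESM] introduced DTT as a term calculus for a polarized version of Pinto and Uustalu's labelled sequent calculus. Their main results are type preservation, strong normalization and Kripke completeness for simple types. Their stated aim is a foundation for mixing induction and coinduction. They leave polymorphism, inductive types and canonicity open, and conjecture that second-order bi-intuitionistic logic is conservative over second-order intuitionistic logic.

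The strongest related results I know are these.

- Lyon, Shillito and Tiu [LST] prove completeness and cut elimination for *first-order* bi-intuitionistic logic. Becker, Das, Marin and Padhiar [BDMP] prove completeness and cut admissibility for second-order *tense* logics. Neither treats fixed points or proof terms.
- In *classical* logic, strong normalization is known for symmetric $F_\omega$ [LM] and for dual calculi with inductive and coinductive types [KT, CF]. Primitive recursion at higher kinds is known for intuitionistic $F_\omega$ [AM].
- Positive fixed points can be eliminated from intuitionistic propositional logic [GGS]. The classical two-way μ-calculus has complete infinitary and cyclic proof systems [AELMV].

The usual treatments of fixed points do not transfer directly. In bi-intuitionistic logic the usual coiterator implies excluded middle, and second-order quantifiers cannot define fixed points (Proposition 10). Our calculus $\mathrm{DTT}^{\omega\mu}$ therefore states induction steps with a global modality. It has primitive recursion and corecursion at all predicate kinds, and it is invariant under reversing polarities.

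**Main Theorem.** The calculus has an unrestricted reduction $\leadsto$, which simulates that of DTT, and two dual reductions $\leadsto_+$ and $\leadsto_-$ (call-by-value and call-by-name).

1. All three preserve typing.
2. All three are strongly normalizing on typed terms. In a typed normal form, every cut has a variable on one side.
3. The relations $\leadsto_+$ and $\leadsto_-$ are confluent on typed terms.
4. Every closed $\leadsto_+$-normal term of a positive data type is a constructor tree, and dually for $\leadsto_-$.
5. A sequent is inhabited exactly when it is valid in all general (Henkin) Kripke models. The calculus is conservative over DTT.
6. A type built from the propositional connectives and arbitrarily nested positive fixed points has a closed inhabitant exactly when it is valid in all **ordinary** Kripke models, with actual least and greatest fixed points. Inhabitation of such types is decidable.

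To my knowledge these are the first such results for a bi-intuitionistic type theory with polymorphism or general fixed points. Parts 2 and 5 give cut elimination for higher-order bi-intuitionistic logic, in the sense of [ESM]. Part 6 is the hardest, and it cannot extend to second-order types, because validity in full models is then not recursively enumerable [Kr].

## 2. The calculus

### Types

Let $p,q\in\{+,-\}$, and let $\bar p$ be the opposite of $p$. Kinds are $\kappa::=*\mid\iota\mid\kappa\to\kappa$, where $\iota$ is a kind of individuals. A *predicate kind* of arity $r\ge0$ has the form $\kappa_1\to\dots\to\kappa_r\to *$.

Type expressions are simply typed λ-terms modulo βη, with countably infinitely many variables of each kind, over the constants

$$1_p:*,\qquad \wedge_p,\to_p:*\to*\to*,\qquad \Box_p:*\to*,$$
$$\forall_p:(\kappa\to*)\to*,\qquad \mu_p:(\kappa\to\kappa)\to\kappa .$$

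For $\mu_p$, the kind $\kappa$ must be a predicate kind.

For $p=+$ the constants mean truth, conjunction, implication, "at every world", $\forall$, and inductive definition. For $p=-$ they mean falsity, disjunction, co-implication, "at some world", $\exists$, and coinductive definition. Put

$$P\sqsubseteq_p Q:=\Box_p\,\forall_p y_1\cdots\forall_p y_r.\,(P\vec y\to_p Q\vec y),$$
$$\mathrm{Step}_p(F,C):=\forall_pX.\,(X\sqsubseteq_pC)\to_p(X\sqsubseteq_p\mu_pF)\to_p(FX\sqsubseteq_pC).$$

The second is a global form of Mendler's step for primitive recursion [Me, AM]. We impose no positivity condition on $F$.

### Terms

$$t::=x\mid\nu x.c\mid \mathsf{triv}\mid(t,t)\mid\mathsf{in}_d\,t\mid\lambda x.t\mid\langle t,t\rangle\mid\mathsf{gen}\,t\mid\mathsf{pack}\,t\mid\mathsf{fold}\,t\mid\mathsf{rec}_r(t,t).$$

Every term has a sort, $+$ or $-$. A *command* $c$ is an unordered pair $t\bullet u$ of terms of opposite sorts.

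The variable bound by $\nu$, and the first arguments of $\langle\,,\rangle$ and $\mathsf{rec}$, have the sort opposite to the whole term. All other term arguments and bound variables have the same sort as the whole term. Terms other than variables and ν-terms are *constructor terms*.

### Typing

Judgments are $G;\Gamma\vdash t:pA@n$ and $G;\Gamma\vdash c$. Here $G$ is a finite set of edges between nodes, and $\Gamma$ consists of hypotheses $x:pA@n$. The relation $\le_+$ is the reflexive transitive closure of $G$, and $\le_-$ is its converse.

The table shows only additions to $G;\Gamma$. "Fresh" means not free in the conclusion, including its graph and context.

| Premises | Conclusion |
|---|---|
| $x:pA@m$ in $\Gamma$, and $m\le_p n$ | $x:pA@n$ |
| $t:pA@n$ and $u:\bar pA@n$ | $t\bullet u$ |
| $x:\bar pA@n\vdash c$ | $\nu x.c:pA@n$ |
| none | $\mathsf{triv}:p1_p@n$ |
| $t:pA@n$ and $u:pB@n$ | $(t,u):p(A\wedge_pB)@n$ |
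| $u:\bar pA_d@n$ | $\mathsf{in}_d\,u:\bar p(A_1\wedge_pA_2)@n$ |
| $n\le_pm;\ x:pA@m\vdash t:pB@m$, with $m$ fresh | $\lambda x.t:p(A\to_pB)@n$ |
| $n\le_pm$, $t:pA@m$ and $u:\bar pB@m$ | $\langle t,u\rangle:\bar p(A\to_pB)@n$ |
| $t:p(FX)@n$, with $X$ fresh | $\mathsf{gen}\,t:p\forall_pF@n$ |
| $u:\bar p(FB)@n$ | $\mathsf{pack}\,u:\bar p\forall_pF@n$ |
| $t:pA@m$, with $m$ fresh | $\mathsf{gen}\,t:p\Box_pA@n$ |
| $u:\bar pA@m$ | $\mathsf{pack}\,u:\bar p\Box_pA@n$ |
| $t:p(F(\mu_pF)\vec B)@n$ | $\mathsf{fold}\,t:p(\mu_pF\vec B)@n$ |
| $s:p\,\mathrm{Step}_p(F,C)@m$ and $u:\bar p(C\vec B)@n$ | $\mathsf{rec}_r(s,u):\bar p(\mu_pF\vec B)@n$ |

Here $r$ is the length of $\vec B$. The first eight rules are those of DTT, with its cut rule split in two.

### Reduction

The relation $\leadsto$ is the closure under all contexts of the following rules:

$$\nu x.c\bullet u\leadsto c[u/x]\quad(\beta),\qquad \nu x.(t\bullet x)\leadsto t\quad(\eta,\ x\notin FV(t)),$$

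and the *logical rules*

$$(t_1,t_2)\bullet\mathsf{in}_d\,u\leadsto t_d\bullet u,\qquad \mathsf{gen}\,t\bullet\mathsf{pack}\,u\leadsto t\bullet u,$$
$$\lambda x.t\bullet\langle u,v\rangle\leadsto u\bullet\nu x.(t\bullet v),$$
$$\mathsf{fold}\,t\bullet\mathsf{rec}_r(s,u)\leadsto s\bullet\mathsf{pack}\langle R,\langle I,\mathsf{pack}^{r+1}\langle t,u\rangle\rangle\rangle,$$

where

$$R=\mathsf{gen}^{r+1}\lambda z.\nu k.(z\bullet\mathsf{rec}_r(s,k)),\qquad I=\mathsf{gen}^{r+1}\lambda z.z .$$

Each reduction step of a typed DTT term is one or two $\leadsto$-steps.

To define $\leadsto_q$, call pairing, $\mathsf{in}_d$ and $\mathsf{fold}$ of sort $q$ *strict*. The *non-values* are the ν-terms of sort $q$ and, inductively, the strict constructor terms with a non-value argument. All other terms are *values*.

The relation $\leadsto_q$ is the contextual closure of η, of β with $u$ a value, of the logical rules with both sides values, and of

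$$K(\vec V,t,\vec u)\leadsto_q\nu k.\big(t\bullet\nu x.(K(\vec V,x,\vec u)\bullet k)\big).\tag{ς}$$

Here $K$ is strict, $t$ is its first non-value argument, and $x,k$ are new. The λ-rule follows [CH], and ς follows [Wa].

## 3. Type preservation

**Lemma 1.** The following hold for terms and commands.

(a) A judgment remains derivable after substituting types, mapping nodes to nodes, and passing to any graph in which the images of the old edges are paths. Hypotheses may be added, and unused ones removed.

(b) A hypothesis $x:qB@l$ may be replaced by $x:qB@l'$ if $l'\le_ql$. A conclusion $t:pA@n$ may be replaced by $t:pA@n'$ if $n\le_pn'$.

(c) If $G;\Gamma,x:pA@n\vdash J$ and $G;\Gamma\vdash u:pA@n$, then $G;\Gamma\vdash J[u/x]$.

*Proof.* (a) Induct on the derivation, renaming fresh parameters.

(b) Prove both assertions together by induction on the term or command.

- For variables, use transitivity.
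- For $\nu x.c$, move the hypothesis $x:\bar pA@n$ to $n'$. This is allowed because $n'\le_{\bar p}n$.
- For $\lambda x.t$, choose $m$ sufficiently fresh. Use (a) to replace the edge $n\le_pm$ by $n'\le_pm$, then apply induction to $t$.
- For $\langle t,u\rangle:\bar p(A\to_pB)@n$, we have $n'\le_pn\le_pm$, so the same $m$ works.

In the remaining rules, move those premises that the rule places at the conclusion's node. They have the conclusion's polarity.

(c) Induct on the derivation of $J$, using (b) at $x$ and (a) under binders. ∎

*Proof of part 1.* It suffices to treat root steps. Type constants are injective modulo βη, so typing can be inverted.

Rule β is Lemma 1(c). For η, inverting $\nu x.(t\bullet x):pA@n$ gives $t:pA@m$ with $m\le_pn$. Remove $x$ and apply (b).

The rule for pairs is immediate. For λ and $\mathsf{gen}$, use (a) to instantiate the fresh node or type variable by the witness on the other side of the cut. For ς, give $x$ the type of $t$, and give $k$ the type of the redex with opposite polarity.

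For recursion, write $M=\mu_pF$ and let $s$ be typed at $m$. The rules give

$$R:p(M\sqsubseteq_pC)@m,\qquad I:p(M\sqsubseteq_pM)@m,$$
$$\mathsf{pack}^{r+1}\langle t,u\rangle:\bar p(FM\sqsubseteq_pC)@m.$$

With witness $X:=M$, the right side of the reduct has type $\bar p\,\mathrm{Step}_p(F,C)@m$. ∎

## 4. Strong normalization of unrestricted reduction

We combine Barbanera and Berardi's symmetric candidates [BB, LM] with Mendler's transfinite approximations.

Until the last step of this section, omit η. Reduction is then finitely branching, is stable under substitution, and preserves the outermost form of a term. Let SN be the set of strongly normalizing terms and commands.

**Lemma 2.** Let $t,u\in\mathrm{SN}$ be constructor terms of opposite sorts. If the root reduct of $t\bullet u$ is in SN, or does not exist, then $t\bullet u\in\mathrm{SN}$.

*Proof.* Induct on the sum of the maximal reduction lengths of $t$ and $u$. After an inner step, the new root reduct is reachable from the old one. ∎

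### Candidates

For a set $S$ of terms of one sort, put

$$\mathrm{Bind}(S)=\{\nu x.c: c[u/x]\in\mathrm{SN}\text{ for all }u\in S\},$$

with $x$ of that sort.

Let $U$ be a reduction-closed set of SN constructor terms of sort $p$. Let $U^\perp$ consist of the SN constructor terms $u$ of sort $\bar p$ such that $t\bullet u\in\mathrm{SN}$ for all $t\in U$. Consider the equations

$$\mathcal A^p=\mathrm{Var}^p\cup U\cup\mathrm{Bind}(\mathcal A^{\bar p}),\qquad
\mathcal A^{\bar p}=\mathrm{Var}^{\bar p}\cup U^\perp\cup\mathrm{Bind}(\mathcal A^p).$$

Since Bind is antitone, substituting the second equation into the first gives a monotone equation for $\mathcal A^p$. Let $\mathcal C_p(U)$ be the solution with least $\mathcal A^p$. Pairs of this form are *candidates*. The substituted equation is also monotone in $U$, so

$$U\subseteq U'\ \Longrightarrow\ \mathcal C_p(U)^p\subseteq\mathcal C_p(U')^p.\tag{1}$$

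**Lemma 3.** Both components of a candidate $\mathcal A$ are reduction-closed subsets of SN. If $t\in\mathcal A^+$ and $u\in\mathcal A^-$, then $t\bullet u\in\mathrm{SN}$.

*Proof.* A member $\nu x.c$ is in SN because we may substitute the variable $x$ itself. Closure under reduction follows from stability under substitution.

For the last claim, induct on the sum of the reduction lengths. If both terms are constructor terms, use the definition of $U^\perp$. Otherwise any root step is a β-step, whose result is in SN by the definition of Bind. Inner steps are covered by induction. ∎

### Interpretation of types

Interpret $*$ by the set of candidates, $\iota$ by a singleton, and arrow kinds by full function spaces. Put

$$\begin{aligned}
1_p&=\mathcal C_p\{\mathsf{triv}\},\\
\mathcal A\wedge_p\mathcal B&=\mathcal C_p\{(t,u):t\in\mathcal A^p,\ u\in\mathcal B^p\},\\
\mathcal A\to_p\mathcal B&=\mathcal C_{\bar p}\{\langle t,u\rangle:t\in\mathcal A^p,\ u\in\mathcal B^{\bar p}\},\\
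\forall_p\Phi&=\mathcal C_{\bar p}\{\mathsf{pack}\,u:u\in\Phi(d)^{\bar p}\text{ for some }d\},\\
\Box_p\mathcal A&=\mathcal C_{\bar p}\{\mathsf{pack}\,u:u\in\mathcal A^{\bar p}\}.
\end{aligned}$$

For $\mu_p\Phi$, define by ordinal recursion

$$U_\alpha(\vec d)=\bigcup_{\beta<\alpha}\{\mathsf{fold}\,t:t\in\Phi(M_\beta)(\vec d)^p\},\qquad M_\alpha(\vec d)=\mathcal C_p(U_\alpha(\vec d)).$$

The families $U_\alpha$ increase, so they eventually stabilize. Let $\mu_p\Phi$ be the eventual value $M$ of $M_\alpha$.

**Lemma 4.** Fix values for the type variables, and let $\sigma$ send each hypothesis $x:qB@l$ into $[\![B]\!]^q$. If $t:pA@n$, then $t\sigma\in[\![A]\!]^p$. If $c$ is typed, then $c\sigma\in\mathrm{SN}$.

*Proof.* Induct on typing, suppressing $\sigma$. Cuts use Lemma 3. Variables, ν-terms, $\mathsf{triv}$, both forms of pair, and $\mathsf{pack}$ follow from the definitions. The case of $\mathsf{fold}$ uses stabilization.

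For each remaining constructor we prove membership in the relevant $U^\perp$ by Lemma 2. For $\mathsf{in}_d$ and $\mathsf{gen}$, the root reduct is in SN by induction and Lemma 3.

For $\lambda x.t$, take $u\in[\![A]\!]^p$ and $v\in[\![B]\!]^{\bar p}$. By induction $\nu x.(t\bullet v)\in\mathrm{Bind}([\![A]\!]^p)\subseteq[\![A]\!]^{\bar p}$. Hence $u\bullet\nu x.(t\bullet v)\in\mathrm{SN}$.

For recursion, let $\Phi,C$ be the values of $F,C$, and let $s\in[\![\mathrm{Step}_p(F,C)]\!]^p$. We prove by induction on $\alpha$ that

$$\mathsf{rec}_r(s,u)\in M_\alpha(\vec d)^{\bar p}\quad\text{for all }\vec d\text{ and all }u\in C(\vec d)^{\bar p}.$$

Take $\mathsf{fold}\,t\in U_\alpha(\vec d)$, with $t\in\Phi(M_\beta)(\vec d)^p$ and $\beta<\alpha$. The claim for $\beta$, together with the arguments for ν, λ and $\mathsf{gen}$, gives $R\in(M_\beta\sqsubseteq_pC)^p$. By (1), $I\in(M_\beta\sqsubseteq_pM)^p$. Also

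$$\mathsf{pack}^{r+1}\langle t,u\rangle\in(\Phi(M_\beta)\sqsubseteq_pC)^{\bar p}.$$

With witness $M_\beta$, the right side of the root reduct therefore lies in $[\![\mathrm{Step}_p(F,C)]\!]^{\bar p}$. The reduct is in SN by Lemma 3. ∎

Taking $\sigma$ to be the identity proves strong normalization without η.

### Restoring η

We claim that an η-step followed by a non-η-step can be replaced by a reduction that begins with a non-η-step.

If the η-redex is one side of a command, its contraction is itself a β-step. Otherwise the contraction changes the outermost form of no side of a surviving command. The second redex was then already present. Contract it first, and then contract the residuals of the η-redex.

Since η shrinks terms, every infinite reduction contains a non-η-step. By the claim, any term with an infinite reduction has a non-η reduct with an infinite reduction. Iterating gives an infinite reduction without η. So $\leadsto$ is strongly normalizing on typed terms.

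## 5. Confluence and canonicity

### The original reduction

**Proposition 5.** The reduction of DTT is not confluent on closed typed terms, contrary to the theorem "Confluence for Typable Terms" of [ESM].

*Proof.* Let $\mathbb B=1_+\wedge_-1_+$, $\mathsf{tt}=\mathsf{in}_1\mathsf{triv}$ and $\mathsf{ff}=\mathsf{in}_2\mathsf{triv}$. The term

$$\nu z.\Big(\big(\lambda x.\nu w.(x\bullet\nu y.(\mathsf{tt}\bullet z))\big)\bullet\big\langle\nu k.(\mathsf{ff}\bullet z),\,z\big\rangle\Big)$$

has type $+\mathbb B@n$, with its main cut at $\mathbb B\to_+\mathbb B$.

We use the rule names of [ESM], where variables count as canonical. Applying RBetaR under the λ, then RImp, RBetaL and RRet, yields $\mathsf{tt}$. Applying RImp first, then RBetaL twice and RRet, yields $\mathsf{ff}$. ∎

The cause is that DTT reduction is not stable under substituting a ν-term for a variable. That stability is also used in the normalization proof of [ESM]. Their normalization statement is nevertheless true, by Section 4.

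### Termination of $\leadsto_q$

Structural induction shows that substituting values preserves and reflects being a value, and preserves $\leadsto_q$-steps. It also shows that values reduce only to values.

Define a translation $e\mapsto e^\sharp$ homomorphically, except that $K(\vec t)^\sharp=E(K(\vec t^{\,\sharp}))$ for strict $K$. The operation $E$ fixes values, and otherwise expands the first non-value argument:

$$E(K(\vec V,t,\vec u))=\nu k.\big(t\bullet\nu x.(E(K(\vec V,x,\vec u))\bullet k)\big).$$

The translation preserves and reflects being a value, and commutes with substituting values. Moreover $e$ reduces to $e^\sharp$ by ς-steps, so $e^\sharp$ is typed whenever $e$ is.

A ς-step does not change $e^\sharp$. Any other step $e\leadsto_qe'$ gives $e^\sharp\leadsto^+e'^\sharp$. This is clear at the root, and it passes through contexts whenever the shape of $E$ is unchanged.

The shape changes only when a non-value argument becomes a value $V$. The two additional steps

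$$\nu k.(V\bullet\nu x.(t\bullet k))\leadsto\nu k.(t[V/x]\bullet k)\leadsto t[V/x]\tag{2}$$

then remove the superfluous expansion.

Each ς-step decreases the number of non-value arguments of strict constructors. An infinite $\leadsto_q$-sequence would therefore contain infinitely many other steps, contradicting Section 4 for $e^\sharp$.

### Normal forms

Consider a command in a typed $\leadsto_q$-normal form. Its side of sort $q$ is neither a ν-term nor a ς-redex, so it is a value. Hence the other side is not a ν-term either. If both sides were constructor terms, typing would make the command a logical redex. So one side is a variable.

For $\leadsto$, neither side of a normal command is a ν-term, and the same conclusion follows. This completes part 2.

### Confluence

By Newman's lemma it suffices to prove local confluence. At most one $\leadsto_q$-rule applies at a given position. Disjoint steps commute. By the facts about values above, so do a root step and a step inside one of its metavariables, except in the last case below. There are three remaining overlaps.

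- In $\nu x.(t\bullet x)\bullet V$, both β and η give $t\bullet V$.
- In the η-redex $\nu x.(\nu y.c\bullet x)$, the two steps give α-equivalent terms.
- The selected argument of a ς-redex reduces to a value. The results are joined by (2), whose steps are $\leadsto_q$-steps.

This proves part 3.

### Canonicity

A *$q$-data class* is a set $\mathcal D$ of types, each of one of these forms:

- $1_\pm$;
- $A\wedge_\pm B$ with $A,B\in\mathcal D$;
- $\mu_qF\vec B$ with $F(\mu_qF)\vec B\in\mathcal D$.

Its members are *data types of polarity $q$*. For $q=+$ they include Booleans, natural numbers, lists, finitely branching trees and nested datatypes over these. A *constructor tree* is a term built only from $\mathsf{triv}$, pairs $(\,,)$, $\mathsf{in}_d$ and $\mathsf{fold}$.

Suppose all hypotheses have sort $\bar q$, and let $V:qA@n$ be a value with $A\in\mathcal D$. Then $V$ is not a variable. By typing, it is $\mathsf{triv}$ or a strict constructor applied to values with types in $\mathcal D$. By induction, $V$ is a constructor tree.

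Now let $t:qA@n$ be closed and $\leadsto_q$-normal, with $A\in\mathcal D$. If $t$ is not a value, it is $\nu k.c$, since it is not a ς-redex. By the analysis of normal commands, $c=V\bullet k$ for a value $V$ of type $qA$ at some node. Thus $V$ is a constructor tree and does not contain $k$. So $t$ is an η-redex, a contradiction.

Hence $t$ is a value, and therefore a constructor tree. This proves part 4.

## 6. General Kripke models

A *general model* consists of:

- a nonempty preorder $(W,\le)$;
- a Henkin model $(D_\kappa)$ of the λ-calculus of type expressions, that is, nonempty sets, with $D_{\kappa\to\kappa'}$ a set of functions, in which every expression has a value under every assignment;
- an upward closed set $|d|\subseteq W$ for each $d\in D_*$.

Write $w\Vdash_+d$ for $w\in|d|$, and $w\Vdash_-d$ for $w\notin|d|$. For predicates, write $P\le_pQ$ if $w\Vdash_pP\vec d$ always implies $w\Vdash_pQ\vec d$. We require:

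- $w\Vdash_p1_p$.
- $w\Vdash_pa\wedge_pb$ iff $w\Vdash_pa$ and $w\Vdash_pb$.
- $w\Vdash_pa\to_pb$ iff $w\le_pv$ and $v\Vdash_pa$ always imply $v\Vdash_pb$.
- $w\Vdash_p\forall_p\varphi$ iff $w\Vdash_p\varphi d$ for all $d$.
- $w\Vdash_p\Box_pa$ iff $v\Vdash_pa$ for all $v$.
- **(Fold)** $\varphi M\le_pM$, where $M=\mu_p\varphi$.
- **(Ind)** If $\varphi Y\le_pC$ whenever $Y\le_pC$ and $Y\le_pM$, then $M\le_pC$.

Every nonempty preorder carries a *full* model. Take all upsets and all functions, and let $\mu_p\varphi$ be the $\le_p$-least $M$ such that $Y\le_pM$ implies $\varphi Y\le_pM$. Under the premise of (Ind), the $\le_p$-meet of $C$ and $M$ has the same closure property. This proves (Ind).

A sequent $G;\Gamma\vdash pA@n$ is *valid* if every interpretation of nodes and variables that satisfies $G$ and $\Gamma$ also satisfies $pA@n$.

*Proof of part 5.* Soundness is an induction on typing, where a typed command means that $G;\Gamma$ is unsatisfiable. Each constructor rule is one direction of its clause. For $\mathsf{rec}$, note that $w\Vdash_p\mathrm{Step}_p(F,C)$ says exactly the premise of (Ind), whatever $w$ is.

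For completeness we use Henkin's construction. Call $G;\Gamma$ *consistent* if it types no command. If the sequent is uninhabited, adding $k:\bar pA@n$ gives a consistent pair. Each of the following extensions preserves consistency.

1. Given $B,m$, add a suitable one of $+B@m$ and $-B@m$. If both were inconsistent, we could cut the two resulting ν-terms.
2. Given $x:\bar q(B\to_qC)@l$, add $l\le_qm$, $y:qB@m$ and $z:\bar qC@m$, with $m$ fresh. A command $c$ in the extension would give $(\lambda y.\nu z.c)\bullet x$ before it.
3. Given $x:\bar q\forall_qF@l$, add $z:\bar q(FX)@l$, with $X$ fresh. Given $x:\bar q\Box_qB@l$, add $z:\bar qB@m$, with $m$ fresh. In both cases a command $c$ would give $\mathsf{gen}(\nu z.c)\bullet x$.

Perform all these countably many extensions in a fair order. The limit contains exactly one of $\pm B@m$ for every $B,m$. It therefore contains every signed formula derivable from a finite part of it.

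Let $W$ be the set of nodes, ordered by the limit graph. Let $D_\kappa$ be the type expressions of kind $\kappa$. These form a Henkin model, by η and the supply of fresh variables. Put $m\in|B|$ when $+B@m$ is in the limit.

The variable rule makes $|B|$ upward closed. The constructor rules and the witnesses in 2 and 3 give the first five clauses. The $\mathsf{fold}$ rule gives (Fold). If the premise of (Ind) holds, the clauses already proved put $p\,\mathrm{Step}_p(F,C)@m$ in the limit, and the $\mathsf{rec}$ rule gives the conclusion. Under the identity assignment this model refutes the sequent.

For conservativity, normalize an inhabitant of a sequent whose types are simple (atoms allowed). Each cut type is the type of a variable. By induction, every type in the derivation is a subformula of the sequent. So only DTT rules occur. ∎

## 7. Ordinary Kripke completeness with fixed points

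Call a type *propositional* if it is built from variables of kind $*$, the connectives $1_q,\wedge_q,\to_q$, and binders $\mu_qX.B$ with $X$ positive in $B$. Positive means that each occurrence lies to the left of an even number of arrows.

In a general model put

$$H_+=\{|d|:d\in D_*\},\qquad H_-=\{W\setminus U:U\in H_+\}.$$

By induction, the truth set of a propositional type depends only on the truth sets of its variables. It is monotone in the positive variables and antitone in the negative ones. In the binder case, monotonicity of the body turns (Fold) and (Ind) into the statement that $\mu_+$ is the least, and $\mu_-$ the greatest, fixed point *within $H_+$*, with the usual pre- and postfixed-point characterizations.

In a full model these are the actual fixed points, which gives soundness in part 6. In a general model they need not be. We must therefore convert a general countermodel into an ordinary one.

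We use signatures in the manner of Streett and Emerson [SE], and eliminate detours in trees as in Vardi's work [Va]. Passing from trace conditions to induction is also the theme of [SD, GO]. Here the signatures are well-ordered only for definable sets, and a world need not have a least signature.

We use three published results.

**(A) Ranking functions [Lee].** Consider a finite directed multigraph with finitely many variables. Each edge carries constraints $x\ge y'$ or $x>y'$ between old and new values. A *thread* is a chain of such constraints along consecutive edges. Suppose every infinite path has a thread with infinitely many strict steps.

Then there are functions $\rho_v$, one per vertex, that strictly decrease on every transition satisfying the constraints, for well-ordered values. Each $\rho_v$ is a finite minimum of finite maxima of lexicographically ordered tuples of variables and constants.

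A single transition involves finitely many values, so the decrease holds in every linear order.

**(B) Finite-memory determinacy [BL].** In a game on a finite graph with an ω-regular winning condition, one player has a finite-memory winning strategy.

**(C) Evaluation games [SE, EJ].** A μ-calculus formula holds at a world if Verifier wins its evaluation game there. She wins an infinite play when the outermost variable unfolded infinitely often belongs to a greatest fixed point.

### 7.1 Definable well-orders

Fix a general model. Call a relation on $H_+$ *admissible* if there is a predicate $h$ in the model such that the relation holds of $|d_1|,\dots,|d_j|$ exactly when $|h\vec d|=W$. We code members of $H_-$ by their complements, and finite data by tuples of $\varnothing$ and $W$.

A type $\Box_+B$ has truth set $W$ or $\varnothing$. On types with these truth sets, $1_\pm,\wedge_\pm,\to_+$ and $\forall_\pm$ behave classically. Inclusion is expressed by $\Box_+(X\to_+Y)$. We can therefore also express that $h$ defines a relation on truth sets. Consequently:

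> Admissible relations include inclusion and the graphs of propositional operations. They are closed under classical second-order definitions with parameters, where relation quantifiers range over admissible relations.

The union and intersection of an admissible family are the truth sets of $\forall_-X.(\Box_+hX\wedge_+X)$ and $\forall_+X.(\Box_+hX\to_+X)$. So both $H_+$ and $H_-$ are closed under admissible unions.

**Lemma 6.** Let $\Phi:H_q\to H_q$ be admissible and monotone, with least prefixed point $N$. Let its *tower* $T$ be the least admissible family closed under $\Phi$ and under unions of admissible subfamilies. Then:

- $T$ is a chain with greatest element $N$;
- every nonempty admissible subfamily of $T$ has a least element;
- every $Z\in T$ satisfies $Z\subseteq\bigcup\{\Phi(Y):Y\in T,\ Y\subsetneq Z\}$.

*Proof.* This is the Zermelo–Bourbaki–Witt argument. The family $T$ is second-order definable, and we may induct over it for admissible properties. Induction gives $Y\subseteq\Phi(Y)$, $Y\subseteq N$, and the third assertion. The set $\bigcup T$ belongs to $T$ and is a prefixed point, so it equals $N$.

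Call $Y\in T$ *extreme* if $Z\subsetneq Y$ implies $\Phi(Z)\subseteq Y$ for all $Z\in T$. For extreme $Y$, induction on $Z$ gives

$$Z\subseteq Y\quad\text{or}\quad\Phi(Y)\subseteq Z.\tag{3}$$

By (3), $\Phi(Y)$ is extreme. If $Z$ is properly contained in a union of extreme elements, one of them, $Y$, is not contained in $Z$. Then (3) gives $Z\subsetneq Y$, so $\Phi(Z)\subseteq Y$. Thus such unions are extreme. Hence all elements are extreme, and $T$ is a chain.

Given a nonempty admissible $\mathcal S\subseteq T$, let $Y$ be the union of its lower bounds in $T$. If $Y\notin\mathcal S$, then (3) makes $\Phi(Y)$ a lower bound. Thus $\Phi(Y)\subseteq Y$ and $Y=N$. This is impossible, since $Y$ is properly contained in the members of $\mathcal S$. ∎

### 7.2 Signatures and profiles

Suppose the propositional type $A$ has no closed inhabitant of polarity $p$. By part 5, fix a general model and an assignment such that $w\Vdash_{\bar p}A$ for some $w$.

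Give each subformula occurrence a *sign*. The root $a_0$ has sign $\bar p$, and the sign flips exactly on passing to the left of an arrow. An occurrence of $\wedge_q$ or $\to_q$ is *universal* if its sign is $q$, and *existential* otherwise. A binder $\mu_q$ is *least* if its sign is $q$, and *greatest* otherwise.

Read an occurrence of sign $q$ as the set of worlds where it holds under $\Vdash_q$. This turns $a_0$ into a μ-calculus formula in negation normal form:

- a universal $\wedge_q$ is an intersection, and an existential one is a union;
- a universal $\to_q$ says that at every $\le_q$-successor one of its children holds;
- an existential $\to_q$ says that at some $\le_q$-successor both children hold.

Name the bound variables $X_1,\dots,X_k$, so that enclosing binders come first. Let $b_i$ be the body of the binder of $X_i$. By positivity, all occurrences of $X_i$ have the sign of its binder.

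Let $Z=(Z_1,\dots,Z_k)$, with $Z_i\in H_q$ when $X_i$ has sign $q$. Write $[a]_Z$ for the set denoted by $a$ when each $X_i$ denotes $Z_i$. Given $Z_1,\dots,Z_{i-1}$, the body $b_i$ defines a monotone map $\Phi_i$ of $Z_i$.

Call $Z$ a *signature* if, for each $i$:

- $Z_i$ belongs to the tower of $\Phi_i$, when the binder is least;
- $Z_i$ is the greatest fixed point of $\Phi_i$ in the relevant $H_q$, when the binder is greatest.

Any initial segment satisfying these conditions extends to a signature. Order the signatures lexicographically by inclusion, and add a top element $\infty$. By Lemma 6, the resulting order $O$ is admissible and linear, and **each of its nonempty admissible subsets has a least element**.

For $0\le i\le k$, let $Z{\restriction}i$ be the least signature with the same first $i$ entries as $Z$. Put $\infty{\restriction}i=\infty$. These maps are monotone, and $(Z{\restriction}j){\restriction}i=Z{\restriction}i$ for $i\le j$.

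For a function $\pi$ from occurrences to $O$, put

$$\mathrm{cell}(\pi)=\bigcap_a\Big([a]_{\pi(a)}\setminus\bigcup_{Z<\pi(a)}[a]_Z\Big),\qquad\text{where }[a]_\infty=W.$$

Call $\pi$ a *profile* if its cell is nonempty. We call $\pi(a)$ the *rank* of $a$, and say that $a$ is *active* if $\pi(a)<\infty$.

A *difference* is a set $U\cap V$ with $U\in H_+$ and $V\in H_-$. Differences are closed under finite intersections, and cells are differences. Emptiness of a difference is an inclusion in $H_+$, so the set of profiles is admissible.

The upward closure of $|d|\setminus|e|$ is $|e\to_-d|$. Its downward closure is $W\setminus|d\to_+e|$. Both are again differences.

**Lemma 7.** Every nonempty difference $E$ meets a cell.

*Proof.* Treat the occurrences $a$ in turn. Let $\pi(a)$ be the least $Z\in O$ with $E\cap[a]_Z\ne\varnothing$, and replace $E$ by that intersection. The final set is nonempty and contained in $\mathrm{cell}(\pi)$. ∎

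In particular, $a_0$ is active in some profile $\pi_0$.

Write $\pi\le_q\pi'$ if $\pi'(a)\le\pi(a)$ for all $a$ of sign $q$, and $\pi(a)\le\pi'(a)$ for all $a$ of sign $\bar q$. By persistence, this holds whenever $w\le_qw'$ for some worlds in the respective cells.

**Lemma 8.** Let $a$ be active in a profile $\pi$.

1. The occurrence $a$ is not $1_q$ with sign $\bar q$. If $a$ is a free variable, no occurrence of that variable with the opposite sign is active.
2. If $a$ is a universal $\wedge_q$, both children have rank at most $\pi(a)$. If $a$ is an existential $\wedge_q$ or a universal $\to_q$, at least one child does.
3. If $a$ is an existential $\to_q$, there is a profile $\pi'$ with $\pi\le_q\pi'$ in which both children have rank at most $\pi(a)$. We say that $\pi'$ *answers* $a$.
4. If $a$ binds $X_i$, then $\pi(b_i){\restriction}(i-1)\le\pi(a){\restriction}(i-1)$.
5. If $a$ is an occurrence of $X_i$, then $\pi(b_i){\restriction}i\le\pi(a){\restriction}i$. The inequality is strict if the binder is least.

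*Proof.* Take $w\in\mathrm{cell}(\pi)$ and put $Z=\pi(a)$. Claims 1 and 2 follow from the semantic clauses at $w$.

For 3, intersect the $\le_q$-upward closure of $\mathrm{cell}(\pi)$ with the sets of the two children at $Z$. This is a nonempty difference, so Lemma 7 applies.

For 4, $w$ belongs to the fixed point $N=\Phi_i(N)$. Extend $(Z_1,\dots,Z_{i-1},N)$ to a signature $Z'$. Then $w\in[b_i]_{Z'}$, so $\pi(b_i)\le Z'$.

For 5, we have $w\in Z_i$. For a greatest binder, $Z_i=[b_i]_Z$. For a least binder, Lemma 6 gives $Y\subsetneq Z_i$ in the tower with $w\in\Phi_i(Y)$. Extend $(Z_1,\dots,Z_{i-1},Y)$ to a signature and argue as in 4. ∎

### 7.3 A finite game

The *registers* are the pairs $(a,i)$ with $0\le i\le k$, together with one constant register. A profile gives $(a,i)$ the value $\pi(a){\restriction}i$, and gives the constant register the value $\infty$.

The *pattern* of a profile is the induced total preorder on registers. A pair of profiles likewise has a pattern on two copies of the registers. There are finitely many patterns. Every comparison in Lemma 8 is recorded in a pattern.

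Consider a game whose positions are patterns of profiles, starting from that of $\pi_0$. In each round:

1. Challenger chooses an active existential arrow $a$.
2. Builder chooses the pattern of some pair $(\pi,\pi')$ such that $\pi$ has the current pattern and $\pi'$ answers $a$.
3. Play continues from the pattern of $\pi'$.

Builder can always move, by Lemma 8(3). Each of her moves specifies constraints between old and new registers. Challenger wins exactly the infinite plays that contain a thread with infinitely many strict steps. This condition is ω-regular, since a Büchi automaton can guess the thread.

**Builder has a winning strategy.** Otherwise, by (B), Challenger has a finite-memory winning strategy. Form the finite multigraph of reachable position–memory pairs, with Builder's possible replies as edges. Challenger has a move at every vertex, and the hypothesis of (A) holds. Let $\rho_v$ be the resulting ranking functions.

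Consider the pairs $(v,\pi)$ in which $\pi$ is a profile with the pattern of the vertex $v$. They form a nonempty admissible set. The value $\rho_v(\pi)$ is a definable tuple of bounded length, with entries in $O$ or in a finite set of constants. Minimizing one coordinate at a time, choose a pair with least value.

By Lemma 8(3), some profile $\pi'$ answers Challenger's move at $v$ for this particular $\pi$. The pattern of $(\pi,\pi')$ is an edge from $v$ to some $v'$. Hence $\rho_{v'}(\pi')<\rho_v(\pi)$, a contradiction.

### 7.4 The ordinary countermodel

Take the tree of finite plays that follow Builder's winning strategy. Its nodes and edges carry patterns, and each edge pattern restricts to the patterns at its ends.

If a child $\tau'$ of $\tau$ answers an arrow $\to_q$, put $\tau\le_q\tau'$. Take the preorder these relations generate. Make a free variable true at $\tau$ when one of its occurrences of sign $+$ is active there. This valuation is upward closed, by the definition of $\le_+$ on profiles.

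A *descent* is a sequence of node–register pairs in which consecutive nodes are equal or adjacent, and the relevant pattern says that each register is at least the next.

**No descent has infinitely many strict steps.** First consider a finite descent that starts and ends at a node $\tau$. We claim that the pattern of $\tau$ orders its endpoints accordingly, strictly if some step is strict.

Induct on its length, the case of at most one step being immediate. If the descent revisits $\tau$ in between, split it there. Otherwise, since the graph is a tree, it crosses an edge to $\tau'$, makes a shorter closed descent at $\tau'$, and returns across the same edge. Induction and transitivity of the edge pattern prove the claim.

Now suppose a descent has infinitely many strict steps. By the claim, no node–register pair recurs infinitely often. So each node is visited only finitely often. Contract the part of the descent up to the last visit to its first node, then do the same at the next node, and so on.

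By the claim and transitivity, the result is a descent along a ray, still with infinitely many strict steps. A ray eventually moves away from the root. This gives a thread that wins for Challenger, a contradiction.

**Verifier wins the evaluation game from the root and $a_0$.** She keeps the current occurrence active, as follows.

- At $\wedge_q$ she follows Lemma 8(2).
- At an existential arrow she moves to the child that answers it.
- At a universal $\to_q$, her opponent chooses a $\le_q$-successor. The rank of the occurrence does not increase along the path to that node, where she then follows Lemma 8(2).

Binders and bound variables lead to their bodies, which are active by Lemma 8(4,5). She wins finite plays by Lemma 8(1).

In an infinite play, let $X_i$ be the outermost variable unfolded infinitely often. Eventually the play stays within $b_i$, meeting only binders of index greater than $i$ and variables of index at least $i$.

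From then on, the registers $(a,i)$ of the current occurrences form a descent, once the intermediate nodes at universal arrows are inserted. If the binder of $X_i$ were least, Lemma 8(5) would give infinitely many strict steps. So it is greatest, and Verifier wins.

By (C), the root of this ordinary Kripke model satisfies $\Vdash_{\bar p}A$. This proves completeness in part 6.

Finally, propositional types translate effectively into the two-way μ-calculus. Read $\le$ as the reflexive transitive closure of one relation, and replace each atom by the assertion that it holds at all $\le$-successors. Validity in that calculus is decidable [Va]. This completes the Main Theorem. ∎

## 8. The conservativity conjecture and the global modality

In this section we use ordinary notation for the connectives. Write $E-P$ for $P\to_-E$, and ${\sim}P$ for $\top-P$.

**Proposition 9.** With the usual quantifier rules, second-order bi-intuitionistic logic is not conservative over second-order intuitionistic logic.

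*Proof.* Let $\varphi(X)=\neg X\vee\neg\neg X$ and $E=\forall X(P\vee\varphi(X))$. We repeat the well-known first-order derivation of the constant-domain law (see [LST]).

From $E\vdash P\vee\varphi(X)$, residuation gives $E-P\vdash\varphi(X)$. Generalizing and applying residuation again gives

$$E\vdash P\vee\forall X\,\varphi(X).\tag{4}$$

To refute (4) intuitionistically, take worlds $w<v<a,b$, with $a,b$ incomparable. Let the domain at $w$ consist of the upsets invariant under exchanging $a$ and $b$. At the other worlds allow all upsets. As usual, $\forall$ ranges over the present and all later worlds, and over their domains.

By symmetry, the truth set of any formula with parameters in a domain belongs to that domain. So full impredicative instantiation is sound.

Let $P=\{v,a,b\}$. An invariant upset is empty or contains both $a$ and $b$, so $\varphi$ holds of it at $w$. Thus $w$ forces $E$. But $w$ does not force $P$, and $\varphi(\{a\})$ fails at $v$. Hence (4) fails at $w$. ∎

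The last result explains why our induction steps are global.

**Proposition 10.** Let $FX=P\wedge\neg{\sim}X$ and $N=\mu_-F$.

(a) The usual coiterator type $(C\to FC)\to C\to N$, at $C=\top$, implies $P\vee\neg P$.

(b) No second-order bi-intuitionistic formula (one without $\Box$, $\mu$ or higher kinds) is equivalent to $N$.

*Proof.* The formula $\neg{\sim}X$ holds at $w$ exactly when $X$ holds at every $u$ such that $w\le v\ge u$ for some $v$.

(a) At $C=\top$ the type is equivalent to $P\to N$. Suppose it holds at $w$ and $\neg P$ fails there. Some $v\ge w$ satisfies $P$, hence $N$, hence $\neg{\sim}N$. So $N$, and therefore $P$, holds at $w$. The implication is derivable by part 5.

(b) In a full model, $N$ holds at $w$ exactly when $P$ holds throughout the connected component of $w$. By induction, the truth at $w$ of a second-order formula of arrow depth $d$ depends only on the values of its free variables within distance $d$ of $w$ in the comparability graph.

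On an infinite zigzag, start with $P=W$ and remove one sufficiently distant minimal point from $P$. This changes the truth of $N$ at $w$, but not that of the formula. ∎

**Scope.** Types may depend on individuals and predicates, but not on proof terms. The inhabitants in part 6 may use higher-order induction invariants, and I do not claim that propositional invariants suffice. Proposition 9 does not exclude a conservative system with restricted quantifier rules, such as [LST] obtain at first order.
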